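\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\N{{\mathbf{N}}}
\def\Ch{{\widehat{\mathbf{C}}}}
\def\Cb{{\mathcal{C}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The best constant in the curvature bound]{On the best constant in the curvature bound for Gauss maps with exceptional values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D35, 53A10; Secondary 30F45, 53C42}

\begin{abstract}
Fujimoto and Kawakami proved that the metric $(1+|g|^{2})^{m}|\omega|^{2}$ satisfies a curvature bound $|K|^{1/2}\leq C/d$ when $g$ omits more than $m+2$ values. We determine the best constant $C$ up to an absolute factor, for every $m>0$, every closed set of omitted or totally ramified values, and every value of $g$ at the given point. It is expressed by the largest solution of a Liouville-type equation. As an application, if two of the five values omitted by the Gauss map of a minimal surface approach each other to distance $e^{-\ell}$, then the best constant has the exact order $\ell\log\ell/\log\log\ell$.
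\end{abstract}

\maketitle

\section*{Introduction}
Picard's theorem has a quantitative form with an exact constant. Let $E$ be a closed subset of the Riemann sphere $\Ch$ with at least three points, $\rho$ the hyperbolic metric of its complement, and $\sigma=|dw|/(1+|w|^{2})$. If a meromorphic function $g$ on $\{|z|<R\}$ omits $E$, then its spherical derivative at $0$ is at most $2R^{-1}(\sigma/\rho)(g(0))$, with equality for the universal covering. So the best constant is described, for all $E$ at once, by the largest solution of $\Delta\log\rho=\rho^{2}$.

The counterpart for minimal surfaces in $\R^{3}$ is the estimate
\begin{equation}\label{basic}
|K(p)|^{1/2}d(p)\leq C,
\end{equation}
where $K$ is the Gaussian curvature and $d(p)$ is the distance from $p$ to the boundary. Osserman \cite{Os} proved it, with explicit constants, when the Gauss map omits a spherical cap, and Fujimoto \cite{Fu1} proved it when five values are omitted. Kawakami \cite[Theorem 1.1]{Ka1} extended it to the metrics $(1+|g|^{2})^{m}|\omega|^{2}$ for which $g$ omits $m+3$ values, and later to totally ramified values \cite{Ka2}. See \cite{KK} for a proof by normal families and \cite{CH} for targets of higher dimension.

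For finite sets, the size of $C$ has been studied in terms of the least distance $L$ between the values. For $m=2$, Fujimoto \cite{Fu2} obtained $C=O(L^{-3}\log^{2}(1/L))$ and showed that the exponent $3$ cannot be lowered. Very recently Liu \cite{Li} removed the logarithm. These bounds are sharp for the worst configuration with a given $L$, but they do not give the size of the best constant for a given set.

In this paper we find that size for every set, up to a factor which depends on nothing. The role of $\rho$ is taken by the largest solution $\tau$ of
$$
\Delta\log\tau=2m\sigma^{2}+\tau\rho .
$$
We prove that the best constant in (\ref{basic}) at points where $g=a$ lies between $c\sqrt{2m}\,(\sigma/\tau)(a)$ and $4\sqrt{2m}\,(\sigma/\tau)(a)$, where $c>0$ is absolute.

Section 1 contains this statement (Theorem \ref{main}) and three explicit consequences for finite sets. The theorem is proved in Section 2. The upper bound uses $L^{2}$ estimates for $\bar\partial$ in place of Fujimoto's auxiliary flat metric. The lower bound uses an averaged inequality of Gehring--Hayman type \cite{GH} for nonpositively curved disks. The use of maximal metrics goes back to Heins \cite{He}, and a link between the Gauss curvature equation and weighted Bergman spaces was found by Kraus \cite{Kr}. In Section 3 we prove the results on finite sets and apply them to the classes of surfaces considered in \cite{Ka1}.

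\section{Main results}
We identify a conformal line element with its density in a local coordinate. Laplacians and products of two line elements are then area forms, and we omit the area element in integrals. We write $|w,x|=|w-x|/\sqrt{(1+|w|^{2})(1+|x|^{2})}$, extended continuously to $\Ch$, and $s_{+}=\max(s,0)$.

Fix a real number $m>0$. We consider an open Riemann surface $\Sigma$, a meromorphic function $g$ on $\Sigma$, and a smooth conformal metric $ds=e^{\varphi}|dz|$ such that
\begin{equation}\label{metric}
\Delta\varphi=2m\,g^{*}\sigma^{2}.
\end{equation}
Thus $|K|^{1/2}ds=\sqrt{2m}\,g^{*}\sigma$. Every metric $ds^{2}=(1+|g|^{2})^{m}|\omega|^{2}$ with a holomorphic $1$-form $\omega$ satisfies (\ref{metric}). Conversely, if $m\in\N$ and $\Sigma$ is simply connected, every solution of (\ref{metric}) has this form. We denote by $d(p)$ the infimum of the lengths of divergent curves starting at $p$. It does not change on passing to the universal cover.

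Let $E\subsetneq\Ch$ be closed, and let $\nu\colon E\to\{2,3,\dots,\infty\}$ be finite only at isolated points of $E$. We call a nonconstant $g$ {\it admissible} if, for each $\alpha\in E$, all $\alpha$-points of $g$ have multiplicity at least $\nu(\alpha)$. For $\nu(\alpha)=\infty$ this means that $\alpha$ is omitted. Since $g(\Sigma)$ is connected, we may suppose that $\Omega=\Ch\setminus\{\nu=\infty\}$ is connected. We assume that
$$
\gamma:=\sum_{\alpha\in E}\Bigl(1-\frac{1}{\nu(\alpha)}\Bigr)>2 .
$$
Then there is a regular branched covering $\varpi$ from the unit disk $D$ onto $\Omega$, with local degree $\nu(\alpha)$ over $\alpha\in E\cap\Omega$ and unbranched elsewhere \cite[Appendix E]{Mi}. The metric $2|dz|/(1-|z|^{2})$ descends to a metric $\rho$ on $\Ch\setminus E$.

For $a\notin E$, the {\it best constant at} $a$ is
$$
\Cb(a):=\sup|K(p)|^{1/2}d(p),
$$
taken over all $(\Sigma,ds,g,p)$ as above with $g$ admissible, $g(p)=a$ and $K(p)\neq0$. Since $K=0$ on $g^{-1}(E)$, the best constant in (\ref{basic}) is $\sup_{a}\Cb(a)$.

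A {\it subsolution} is a positive continuous conformal metric $\tau'$ on $\Ch\setminus E$ such that $\tau'/\rho$ is bounded and, in the sense of distributions,
\begin{equation}\label{pde}
\Delta\log\tau'\geq2m\sigma^{2}+\tau'\rho .
\end{equation}
Let $\tau$ be the supremum of all subsolutions, and put $\tau\equiv0$ if there is none. We shall see that otherwise $\tau$ is smooth, $0<\tau\leq\rho$, and $\tau$ satisfies (\ref{pde}) with equality.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $m$, $E$, $\nu$ as above and all $a\notin E$,
\begin{equation}\label{two-sided}
c\sqrt{2m}\;\frac{\sigma}{\tau}(a)\ \leq\ \Cb(a)\ \leq\ 4\sqrt{2m}\;\frac{\sigma}{\tau}(a).
\end{equation}
If $\tau\equiv0$, this means that $\Cb\equiv\infty$.
\end{theorem}

\begin{remark}
By the left inequality, no valid bound for $|K|^{1/2}d$ in terms of $m$, $E$, $\nu$ and $g(p)$ is ever smaller than $c/4$ times the right-hand side. We do not determine $\Cb(a)$ exactly, and our proof gives no numerical value for $c$.

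The factor $4$ cannot be replaced by a number less than $2$. Indeed, let $E=\{|w|\geq r\}$. Then $((1+|w|^{2})/(1+r^{2}))^{m/2}\rho$ is a subsolution, so $(\sigma/\tau)(0)\leq r(1+r^{2})^{m/2}/2$. The data $g=z$, $\omega=dz$ give $\Cb(0)\geq\sqrt{2m}\,r$. Now let $r\to0$.
\end{remark}

Each subsolution gives an explicit curvature bound. For a finite set $E=\{\alpha_{1},\dots,\alpha_{q}\}$ and $\beta\in\R^{q}$, put
$$
\gamma_{j}=1-\frac{1}{\nu(\alpha_{j})},\qquad P_{\beta}(w)=\prod_{j=1}^{q}|w,\alpha_{j}|^{\beta_{j}}.
$$
The following corollary contains the curvature bounds of \cite{Ka1,Ka2}.

\begin{corollary}\label{explicit}
Let $E$ be finite. If $\beta_{j}\leq\gamma_{j}$ and $\beta_{j}<1$ for all $j$, and $\kappa:=\sum\beta_{j}-m-2\in(0,1)$, then
\begin{equation}\label{integral}
\Cb(a)\leq\frac{2\sqrt{2m}}{\pi\kappa}\,P_{\beta}(a)\int_{x\in\Ch}\frac{\sigma\rho}{|a,x|^{\kappa}P_{\beta}(x)} .
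\end{equation}
The function $\Cb$ is bounded if $\gamma>m+2$, and identically infinite if $\gamma\leq m+2$.
\end{corollary}

Next we give an elementary formula for $\Cb(a)$, valid for every configuration of omitted values up to a logarithmic factor.

\begin{theorem}\label{formula}
Let $E$ consist of $q>m+2$ omitted values and let $a\notin E$. Let $\delta_{a}(w)$ be the distance from $w$ to $E\cup\{a\}$, and $L_{a}$ the least distance between two points of $E\cup\{a\}$, both measured by $|\cdot,\cdot|$. Put
$$
N(a)=\inf\Bigl\{P_{\beta}(a)\sup_{w\notin E}\frac{\delta_{a}(w)}{P_{\beta}(w)}\ ;\ \beta_{j}\leq1,\ \sum\beta_{j}=m+2\Bigr\}.
$$
Then $c_{1}N(a)\leq\Cb(a)\leq c_{2}N(a)\log^{2}(e/L_{a})$, where $c_{1},c_{2}>0$ depend only on $m$ and $q$.
\end{theorem}

For example, let $m=2$, $a=1$ and $E=\{0,e^{-s},e^{t},-e^{t},\infty\}$ with $s\geq t\geq1$. Writing $x=\beta_{1}+\beta_{2}-1$, we find
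$$
\log N(1)=\min_{0\leq x\leq1}\max\{sx,\,t(2-x)\}+O(1)=\frac{2st}{s+t}+O(1).
$$
So the exponent is the harmonic mean of $s$ and $t$, whereas $L^{-3}$ has order $e^{3s}$.

Theorem \ref{main} also detects the logarithmic factors. We work them out in the generic degeneration, where just two values meet.

\begin{theorem}\label{collision}
Let $m\in\N$, fix distinct points $\alpha_{1},\dots,\alpha_{m+2}$, and let $E=\{\alpha_{0},\alpha_{1},\dots,\alpha_{m+2}\}$ be omitted, where $|\alpha_{0},\alpha_{1}|=e^{-\ell}$. Then, for all large $\ell$,
$$
c_{1}\frac{\ell\log\ell}{\log\log\ell}\leq\sup_{a}\Cb(a)\leq c_{2}\frac{\ell\log\ell}{\log\log\ell},
$$
where $c_{1},c_{2}>0$ depend only on $m$ and $\alpha_{1},\dots,\alpha_{m+2}$.
\end{theorem}

Here $N(a)$ stays bounded (take $\beta_{0}=0$ and all other $\beta_{j}=1$), so the logarithmic factor in Theorem \ref{formula} cannot be dropped.

\section{Proof of the main theorem}
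Put $D_{r}=\{|z|<r\}$ and $\rho_{r}=2r/(r^{2}-|z|^{2})$, so that $\Delta\log\rho_{r}=\rho_{r}^{2}$. If $g$ is admissible on $D_{r}$, then $g^{*}\rho$ is continuous and has curvature $-1$ where it is positive. Hence Ahlfors' lemma \cite{Ah} gives
\begin{equation}\label{schwarz}
g^{*}\rho\leq\rho_{r}.
\end{equation}
In particular, no function on $\C$ is admissible. We need four lemmas.

\begin{lemma}\label{solve}
Let $\Theta\geq0$ be a smooth function on $D$. For $0<r<1$ there is a bounded smooth function $V_{r}\leq0$ on $D_{r}$ with
\begin{equation}\label{Vr}
\Delta V_{r}=\Theta-(1-e^{V_{r}})\rho_{r}^{2}.
\end{equation}
As $r\to1$, $V_{r}$ decreases to a function $V_{1}$, which is either identically $-\infty$ or a smooth solution of {\rm(\ref{Vr})} with $r=1$. If $W$ is continuous and bounded above outside a discrete subset of $D$, and $\Delta W\geq\Theta-(1-e^{W})\rho_{1}^{2}$ there, then $W\leq V_{1}$.
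\end{lemma}

\begin{proof}
Let $\Delta h=\Theta$ on $D_{r}$ and $h=0$ on $\partial D_{r}$. Then $h\leq0$ is a lower solution of (\ref{Vr}), and $0$ is an upper solution. Solving on smaller disks and passing to a limit, we obtain a solution with $h\leq V_{r}\leq0$.

Given $W$ and $\varepsilon>0$, the function $W+\varepsilon\log(1-|z|^{2})-\log(1+\varepsilon)$ is subharmonic where it is positive, and tends to $-\infty$ at $\partial D$. Isolated points are removable for subharmonic functions which are bounded above, so this function is nonpositive. Thus $W\leq0$. Since $\rho_{1}\leq\rho_{r}$, it follows that
$$
\Delta(W-V_{r})\geq(e^{W}-e^{V_{r}})\rho_{r}^{2}.
$$
So $(W-V_{r})_{+}$ is subharmonic and vanishes on $\partial D_{r}$, that is, $W\leq V_{r}$. In the same way $V_{r'}\leq V_{r}$ for $r<r'<1$. The functions $\Delta V_{r}$ are locally bounded as $r\to1$, and the assertion on $V_{1}$ follows from Harnack's inequality and elliptic regularity.
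\end{proof}

A metric $\tau'=e^{W}\rho$ satisfies (\ref{pde}) exactly when $\Delta W\geq2m\sigma^{2}-(1-e^{W})\rho^{2}$. For $\Theta=2m\,\varpi^{*}\sigma^{2}$, the function $V_{1}$ is invariant under the covering group, by its maximality. Therefore
\begin{equation}\label{lift}
\varpi^{*}\tau=e^{V_{1}}\rho_{1}\qquad\text{when }\Theta=2m\,\varpi^{*}\sigma^{2}.
\end{equation}
This proves the properties of $\tau$ stated in Section 1. We next recall two known results.

\begin{lemma}\label{L2}
Let $\phi$ be smooth and subharmonic on $D$.

{\rm(i)} {\rm(H\"ormander \cite{Ho})} If $\Delta\phi>0$, the equation $u_{\bar z}=h$ has a solution with $\int|u|^{2}e^{-\phi}\leq4\int|h|^{2}e^{-\phi}/\Delta\phi$, provided the right-hand side is finite.

{\rm(ii)} {\rm(The sharp Ohsawa--Takegoshi theorem \cite{Bl,GZ})} There is a holomorphic $F$ with $F(0)=1$ and $\int|F|^{2}e^{-\phi}\leq\pi e^{-\phi(0)}$.
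\end{lemma}

\begin{lemma}\label{extension}
Let $S$ be smooth on $D$ with $0\leq\Delta S\leq\rho_{1}^{2}$. Then there is a holomorphic $F$ with $F(0)=1$ and
$$
X:=\int_{D}(1-|z|^{2})|F|^{2}e^{-S}\Delta S\leq8\pi e^{-S(0)}.
$$
\end{lemma}

\begin{proof}
Suppose first that $S$ is smooth on $\overline{D}$. Let $F$ minimize $\int|F|^{2}e^{-S}$ among holomorphic functions with $F(0)=1$. By Lemma \ref{L2} (ii) the minimum is at most $\pi e^{-S(0)}$. The function $F$ is smooth on $\overline{D}$. Indeed, it is a multiple of the reproducing kernel at $0$. This kernel equals $e^{S}(\chi-b_{z})$, where $\chi$ is a radial test function of integral $1$ and $b$ solves the elliptic problem $(e^{S}b_{z})_{\bar z}=(e^{S}\chi)_{\bar z}$, $b|_{\partial D}=0$.

Put $G=1-|z|^{2}$, $\phi=S-\log G$ and $u=F'-FS_{z}$. For every polynomial $H$, integration by parts and minimality give
$$
\int u\overline{H}e^{-\phi}=\int(Fe^{-S})_{z}\,\overline{H}G=\int F\,\overline{zH}\,e^{-S}=0 .
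$$
Polynomials are dense among the holomorphic functions in $L^{2}(e^{-\phi})$. Hence $u$ is the solution of $u_{\bar z}=-F\Delta S/4$ of least norm in this space. Since $\Delta\phi=\Delta S+\rho_{1}^{2}\geq2\Delta S$, Lemma \ref{L2} (i) gives $\int|u|^{2}e^{-\phi}\leq X/8$. Now
$$
\Delta(|F|^{2}e^{-S})=4|u|^{2}e^{-S}-|F|^{2}e^{-S}\Delta S ,
$$
so Green's formula yields
$$
-\frac{X}{2}\geq\int G\,\Delta(|F|^{2}e^{-S})\geq-4\int|F|^{2}e^{-S}\geq-4\pi e^{-S(0)}.
$$
In general, apply this to $S(rz)$ with $r<1$. The resulting functions $F$ form a normal family, and Fatou's lemma applies as $r\to1$.
\end{proof}

The last lemma says that the conformal radii of a nonpositively curved geodesic disk are, on average, not much longer than its geodesic radii.

\begin{lemma}\label{mean}
There is an absolute constant $A$ with the following property. Let $B$ be a geodesic disk of radius $1$ in a complete simply connected surface of nonpositive curvature. Identify $B$ conformally with $D$ so that its center is $0$, and write the metric as $e^{\varphi}|dz|$. Then
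$$
I:=\int_{D}\frac{e^{\varphi}}{|z|}\leq2\pi A.
$$
\end{lemma}

\begin{proof}
Since $\partial B$ is smooth, $I$ is finite. In geodesic polar coordinates the metric is $dt^{2}+J^{2}d\theta^{2}$, with $J_{tt}=-KJ\geq0$ and $J_{t}\geq J/t>0$. With Euclidean gradients and Laplacians we have $|\nabla t|=e^{\varphi}$. As a measure, $\Delta t$ equals $J_{t}\,dt\,d\theta$. In particular $\Delta t\geq|\nabla t|^{2}/t$.

We lift everything to the upper half-plane $U=\{\zeta=x+iy\,;\,y>0\}$ by $z=e^{i\zeta}$. Then $(t,\theta)\in(0,1)\times\R$ are global coordinates on $U$. Over one period $0<x<2\pi$ we have $\int|\nabla t|=I$ and, by Jensen's formula, $\int y\,\Delta t=2\pi$. Suppose that there is a sequence of such disks with $I=I_{j}\to\infty$.

{\it Step 1. Rescaling.} Let $k(\zeta)=c_{0}\,y(1+|\zeta|)^{-3}$, normalized by $\int_{U}k/y=1$. Let $Q=[0,1]\times[\eta,2\eta]$, where $\eta\in(0,1/2)$ is an absolute constant to be chosen in Step 5. Put $T(\zeta)=t(x_{0}+y_{0}\zeta)$. Integrate the three quantities
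$$
\int_{U}k|\nabla T|,\qquad\int_{U}ky\,\Delta T,\qquad\int_{Q}|\nabla T|
$$
against $dx_{0}\,dy_{0}/y_{0}$ over $(0,2\pi)\times(0,\infty)$. By periodicity the results are $I$, $2\pi$ and $I\log2$. Since $3\log2>2$, some $(x_{0},y_{0})$ satisfies
$$
\int_{U}k|\nabla T|+\frac{I}{2\pi}\int_{U}ky\,\Delta T\leq3\int_{Q}|\nabla T| .
$$
Multiplying the metric by a constant, we obtain metrics $e^{\psi_{j}}|d\zeta|$ on $U$ with radial coordinates $T_{j}$, such that $\psi_{j}$ is subharmonic, $e^{\psi_{j}}=|\nabla T_{j}|$, and
\begin{equation}\label{normal}
\int_{Q}|\nabla T_{j}|=1,\qquad\int_{U}k|\nabla T_{j}|\leq3,\qquad\int_{U}ky\,\Delta T_{j}\to0 .
\end{equation}
From now on $t=T_{j}$, $\theta$ and $J$ refer to these metrics, and $d_{j}$ denotes their distance functions.

The functions $e^{\psi_{j}}$ are subharmonic, hence locally uniformly bounded by (\ref{normal}). So, along a subsequence, $u_{j}=T_{j}-T_{j}(i)$ converges locally uniformly to a harmonic function $u=\re f$, with $f$ holomorphic. Since $\Delta u_{j}\to0$ in $L^{1}_{\rm loc}$, integration by parts shows that $\nabla u_{j}\to\nabla u$ in $L^{2}_{\rm loc}$. Therefore
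\begin{equation}\label{limit}
\int_{Q}|f'|=1,\qquad\int_{U}k|f'|\leq3 .
\end{equation}
By the compactness theorem for subharmonic functions, $\psi_{j}\to\log|f'|$ in $L^{1}_{\rm loc}$. Also $T_{j}\to\infty$ locally uniformly, by (\ref{normal}) and $\Delta T_{j}\geq|\nabla T_{j}|^{2}/T_{j}$.

{\it Step 2. Near a point where $f'\neq0$, we have $d_{j}(\zeta,\zeta')\to|f(\zeta)-f(\zeta')|$ uniformly, and small $d_{j}$-balls stay near that point.}

Use $f$ as a coordinate on a small closed disk. The metric is $e^{\tilde\psi_{j}}|df|$, where $\tilde\psi_{j}$ is subharmonic and tends to $0$ in $L^{1}$ on a larger disk. Hence $\tilde\psi_{j}\leq o(1)$ uniformly, which gives the upper estimate for $d_{j}$.

Consider a curve in the disk whose chord has length $l\geq l_{0}>0$. It carries a probability measure $\mu\leq|df|/l$ which projects to the uniform measure on the chord. The logarithmic potentials of these measures are uniformly bounded on the larger disk. In the Riesz decomposition of $\tilde\psi_{j}$, the mass and the harmonic part tend to $0$. Hence $\int\tilde\psi_{j}\,d\mu\to0$, uniformly over all such curves. By Jensen's inequality the curve has length at least $(1-o(1))\,l$. We apply this also to the initial arcs of curves that leave the disk, and the claim follows.

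{\it Step 3. The function $f'$ has no zeros, and the flow of the vector field $-1/f'$ exists for all positive times.}

Let $f'(\zeta_{1})\neq0$. Let $\Gamma(s)$, $0\leq s<M$, be the maximal trajectory from $\zeta_{1}$ in $\{f'\neq0\}$, so that $f(\Gamma(s))=f(\zeta_{1})-s$. Let $\Gamma_{j}$ be the unit speed radial geodesic from $\zeta_{1}$ towards the center. Along $\Gamma_{j}$ the function $u_{j}$ decreases at unit rate. By Step 2, on a short interval any limit of the $\Gamma_{j}$ is a curve along which $f$ is $1$-Lipschitz and $\re f$ decreases at unit rate. Such a curve is a trajectory. Repeating this finitely many times, we get $\Gamma_{j}(s)\to\Gamma(s)$ for each $s<M$.

Suppose that $M<\infty$. Choose $b>0$ so that, for large $j$, the closed $d_{j}$-balls of radius $4b$ about $\zeta_{1}$ lie in a fixed compact set. Let $(t_{j},\theta_{j})$ be the coordinates of $\zeta_{1}$. For $t'\in[t_{j}+b,t_{j}+2b]$, take the arc of $\{t=t'\}$ which extends for length $2b$ on each side of $\theta=\theta_{j}$. These arcs lie in the compact set, on which $\int J_{t}\,dt\,d\theta\to0$. So we can choose $t'=t'_{j}$ for which the $\theta$-interval $\Lambda_{j}$ of the arc satisfies
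$$
\varepsilon_{j}:=\int_{\Lambda_{j}}J_{t}(t'_{j},\theta)\,d\theta\to0 .
$$
The sector $\{t\leq t'_{j},\ \theta\in\Lambda_{j}\}$ has total absolute curvature $\iint J_{tt}\,dt\,d\theta\leq\varepsilon_{j}$.

Let $s<M$. On a path of length at most $b$ from $\Gamma_{j}(s)$ we have $t'_{j}-M-3b\leq t\leq t'_{j}$. Hence, by convexity,
$$
J(t,\theta)\geq J(t'_{j},\theta)-(M+3b)J_{t}(t'_{j},\theta)
$$
on the path. To reach a side of the sector, the path would need length at least $2b-(M+3b)\varepsilon_{j}$, which exceeds $b$ for large $j$. So the geodesic disk of radius $b$ about $\Gamma_{j}(s)$ lies in the sector. By the Gauss--Bonnet theorem, its concentric circles of radius $r$ have length at most $(2\pi+\varepsilon_{j})r$. The logarithmic cutoff function then shows that the concentric disk of radius $r$ has capacity at most $(2\pi+\varepsilon_{j})/\log(b/r)$ in $U$.

Put $\zeta=x+iy=\Gamma(s)$. For small $r$ and large $j$, this disk contains the Euclidean disk of radius $r'=r/(2|f'(\zeta)|)$ about $\zeta$, by Step 2. The latter has capacity $2\pi/\operatorname{arcosh}(y/r')\geq2\pi/\log(2y/r')$ in $U$. Letting $j\to\infty$, we obtain
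$$
y\,|f'(\zeta)|\geq b/4\qquad\text{along }\Gamma .
$$
Thus $\Gamma$ has hyperbolic speed at most $4/b$, and it stays in a compact subset of $\{f'\neq0\}$. This contradicts maximality, so $M=\infty$. A zero of $f'$ would be reached in finite time by some trajectory, so there is none.

{\it Step 4. The function $u$ is bounded below on bounded subsets of $U$.}

Otherwise, after passing to a subsequence, there are $n>0$ and points $\zeta_{j}$ with $|\re\zeta_{j}|<n$, $\im\zeta_{j}\to0$ and $u_{j}(\zeta_{j})=-N_{j}\to-\infty$. On the radial geodesic from $\zeta_{j}$ to the center we have $u_{j}\leq-N_{j}$ and $y\to\infty$. For large $j$ this geodesic avoids $[-n-3,n+3]\times[1/4,1]$, where the $u_{j}$ are uniformly bounded. By symmetry we may therefore assume that it contains an arc which crosses $[n,n+3]\times(0,1/4)$ from left to right.

By (\ref{normal}) there are $x_{j}\in[n,n+1]$ and $x'_{j}\in[n+2,n+3]$ such that $\int_{0}^{1}y|\nabla u_{j}|\,dy=O(1)$ on the vertical lines through them. On these lines it follows that $\int_{0}^{1}|u_{j}|\,dy=O(1)$. Let $h_{j}$ be the bounded harmonic function on $(x_{j},x'_{j})\times(0,1)$ with boundary values $-N_{j}$ on the bottom side and $|u_{j}|$ on the other sides. Then $u_{j}\leq-N_{j}\leq h_{j}$ on the crossing arc, and so $u_{j}\leq h_{j}$ above it, because $u_{j}$ is subharmonic.

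Seen from $\zeta_{*}=n+(3+i)/2$, the harmonic measure of the rectangle has uniformly bounded density, and the bottom side has measure bounded away from $0$. Hence $u_{j}(\zeta_{*})\leq h_{j}(\zeta_{*})\to-\infty$, which is absurd.

{\it Step 5. Conclusion.} The flow in Step 3 consists of holomorphic maps $\Phi_{s}\colon U\to U$ with $u\circ\Phi_{s}=u-s$. By Step 4, the iterates of $\Phi_{s}$ tend to $\infty$ for each $s>0$. The Denjoy--Wolff theorem gives $\im\Phi_{s}(\zeta)\geq\im\zeta$. Differentiating at $s=0$, as in \cite{BeP}, we get $\im f'\geq0$.

In the rest of this proof, $C$ denotes absolute constants independent of $\eta$. By (\ref{limit}) and the mean value inequality, $|f'(i)|\leq C$. The Schwarz lemma then gives $|f'|\leq C/\eta$ on $Q$. The positive harmonic function $\re\sqrt{-if'}$ is at least $|f'/2|^{1/2}$, so its Poisson representation gives $\int_{0}^{1}|f'(x+iy)|^{1/2}dx\leq C$ for $0<y\leq1$. Therefore
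$$
1=\int_{Q}|f'|\leq C\eta^{1/2}.
$$
This is a contradiction if $\eta$ was chosen small enough.
\end{proof}

\begin{proof}[{\it Proof of Theorem \ref{main}}]
We begin with the upper bound, and may assume that $\tau>0$. Passing to the universal cover, we may assume that $\Sigma=D$, $p=0$ and $ds=e^{\varphi}|dz|$. Apply Lemma \ref{solve} with $\Theta=\Delta\varphi=2m\,g^{*}\sigma^{2}$. By (\ref{schwarz}), the function $W=\log(\tau/\rho)\circ g\leq0$ satisfies
$$
\Delta W=\Theta-(1-e^{W})\,g^{*}\rho^{2}\geq\Theta-(1-e^{W})\rho_{1}^{2}
$$
outside $g^{-1}(E)$. Hence $V_{1}\geq W$. Put $S=V_{1}+\log\rho_{1}-\varphi$. Then
$$
\Delta S=e^{V_{1}}\rho_{1}^{2}\leq\rho_{1}^{2},\qquad(1-|z|^{2})e^{-S}\Delta S=2e^{\varphi}.
$$
So Lemma \ref{extension} gives a holomorphic $F$ with $F(0)=1$ and $\int|F|^{2}e^{\varphi}\leq4\pi e^{-S(0)}$.

Let $0<R<d(0)$ and $\chi=(R-\operatorname{dist}_{ds}(0,\cdot))_{+}$. This is a Lipschitz function with compact support, and $|\chi_{\bar z}|\leq e^{\varphi}/2$. The Cauchy--Pompeiu formula for $\chi F^{2}$ gives
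$$
R\leq\frac{1}{2\pi}\int_{D}\frac{|F|^{2}e^{\varphi}}{|z|}\leq\frac{1}{\pi}\int_{D}|F|^{2}e^{\varphi}\leq4e^{-S(0)} .
$$
The middle inequality holds because the circular means of the subharmonic function $|F|^{2}e^{\varphi}$ are nondecreasing. Thus
$$
d(0)\leq2e^{\varphi(0)-V_{1}(0)}\leq2e^{\varphi(0)}\frac{\rho}{\tau}(a).
$$
By (\ref{metric}) and (\ref{schwarz}), $|K(0)|^{1/2}\leq2\sqrt{2m}\,e^{-\varphi(0)}(\sigma/\rho)(a)$. The product of these two inequalities is the upper bound.

For the lower bound, choose $\varpi$ with $\varpi(0)=a$ and apply Lemma \ref{solve} with $\Theta=2m\,\varpi^{*}\sigma^{2}$. For $r<1$, the metric $\tau_{r}=e^{V_{r}}\rho_{r}$ on $D_{r}$ is complete, and
$$
\Delta\log\tau_{r}=\Theta+\tau_{r}\rho_{r}>0 .
$$
Let $B$ be its geodesic disk of radius $1$ about $0$. Let $v\geq0$ solve $\Delta v=-\tau_{r}\rho_{r}$ on $B$ with $v=0$ on $\partial B$. Then $\Sigma=B$, $g=\varpi|_{B}$ and $ds=e^{v}\tau_{r}$ satisfy (\ref{metric}). Moreover $g$ is admissible and $d(0)\geq1$.

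To estimate $v(0)$, identify $B$ with $D$ as in Lemma \ref{mean}, and write $\tau_{r}=e^{\varphi}|dz|$ in the new coordinate. By the Schwarz lemma, the density of $\rho_{r}$ in this coordinate is at most $2/(1-|z|^{2})$. Since $2s\log(1/s)\leq1-s^{2}$ for $0<s<1$,
$$
v(0)\leq\frac{1}{2\pi}\int_{D}\frac{2\log(1/|z|)}{1-|z|^{2}}\,e^{\varphi}\leq\frac{1}{2\pi}\int_{D}\frac{e^{\varphi}}{|z|}\leq A .
$$
Consequently
$$
\Cb(a)\geq|K(0)|^{1/2}\geq e^{-A}\sqrt{2m}\;\frac{\varpi^{*}\sigma}{\tau_{r}}(0).
$$
Letting $r\to1$ and using (\ref{lift}), we obtain the lower bound with $c=e^{-A}$.
\end{proof}

\section{Applications}

\subsection{Finite sets of exceptional values}
Let $E$ be finite and put $\delta(w)=\min_{j}|w,\alpha_{j}|$. The Schwarz lemma gives $\rho\leq2\sigma/\delta$. Near $\alpha_{j}$, the ratio $\rho/\sigma$ has order $\delta^{-\gamma_{j}}$ if $\gamma_{j}<1$, and order $1/(\delta\log(1/\delta))$ if $\gamma_{j}=1$.

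We have $\Delta\log\sigma=-4\sigma^{2}$, and $\Delta_{w}\log|w,x|+2\sigma^{2}$ is a point mass of weight $2\pi$ at $x$. Let $\lambda>0$, let $\mu$ be a positive measure of finite mass $\|\mu\|$, and suppose that $\sum\beta_{j}=m+2+\|\mu\|$. Then the metric
\begin{equation}\label{ansatz}
\tau'=\frac{\lambda\sigma}{P_{\beta}}\exp\int\log|w,x|\,d\mu(x)
\end{equation}
satisfies $\Delta\log\tau'=2m\sigma^{2}+2\pi\mu$ outside $E$. Suppose further that $\beta_{j}\leq\gamma_{j}$ and $\beta_{j}<1$ for all $j$, and that $\mu$ has locally bounded density outside $E$. Then $\tau'$ is a subsolution as soon as $\tau'\rho\leq2\pi\mu$.

Conversely, suppose that $\tau>0$, and let $P$ denote $P_{\beta}$ with $\beta_{j}=\gamma_{j}$. The function $h=\log(\tau P/\sigma)$ is bounded above. Hence it satisfies $\Delta h=2\pi\mu-2(\gamma-m-2)\sigma^{2}$ on all of $\Ch$, where $2\pi\mu$ is the sum of $\tau\rho$ and nonnegative point masses on $E$. Integration gives
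\begin{equation}\label{mass}
\gamma-m-2=\|\mu\|>0 .
\end{equation}
Since harmonic functions on $\Ch$ are constant, $\tau$ itself has the form (\ref{ansatz}) with $P_{\beta}=P$.

\begin{proof}[{\it Proof of Corollary \ref{explicit}}]
Put $Z=\int\sigma\rho/P_{\beta}<\infty$, $\mu=\kappa\sigma\rho/(ZP_{\beta})$ and $\lambda=2\pi\kappa/Z$. Since $|w,x|\leq1$, the metric (\ref{ansatz}) satisfies $\tau'\rho\leq2\pi\mu$, so it is a subsolution. By Jensen's inequality,
$$
\frac{\sigma}{\tau'}(a)\leq\frac{P_{\beta}(a)}{\lambda\kappa}\int|a,x|^{-\kappa}d\mu(x).
$$
Now (\ref{integral}) follows from Theorem \ref{main}.

If $\gamma>m+2$, we can take all $\beta_{j}\geq0$. Splitting the integral at $|x,\alpha_{j}|=|a,\alpha_{j}|/2$, we see that the right-hand side of (\ref{integral}) stays bounded as $a\to\alpha_{j}$. If $\gamma\leq m+2$, then $\tau\equiv0$ by (\ref{mass}).
\end{proof}

\begin{proof}[{\it Proof of Theorem \ref{formula}}]
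Put $\varepsilon=q-m-2$. Constants $C$ depend only on $m$ and $q$.

For the lower bound, rotate the sphere so that $a=\infty$, and put $b=(\tau/\sigma)(a)$. By the representation above, $\tau$ has density
$$
b\,(1+|w|^{2})^{m/2}\prod_{j}|w-\alpha_{j}|^{-1}\exp\int\log|w-x|\,d\mu(x),\qquad\|\mu\|=\varepsilon .
$$
Let $\alpha(x)$ be a point of $E$ nearest to $x$ in the Euclidean distance, chosen measurably. Put $\beta_{j}=1-\mu\{x\,;\,\alpha(x)=\alpha_{j}\}$. Then $\beta_{j}\leq1$ and $\sum\beta_{j}=m+2$.

Let $w\in\C$ have Euclidean distance $r>0$ from $E$. Then
$$
|w-\alpha(x)|\leq2|w-x|+r\leq4\max\{|w-x|,r/2\}.
$$
On the circle of radius $r/2$ about $w$ we have $\tau\leq\rho\leq4/r$. Averaging $\log\tau$ over this circle, we get
$$
b\,\frac{P_{\beta}(a)}{P_{\beta}(w)}=b\,(1+|w|^{2})^{(m+2)/2}\prod_{j}|w-\alpha_{j}|^{-\beta_{j}}\leq4^{1+\varepsilon}\,\frac{1+|w|^{2}}{r}.
$$
Also $\delta_{a}(w)\leq2r/(1+|w|^{2})$. To see this, use $|w,a|$ if $2r\geq\sqrt{1+|w|^{2}}$, and $|w,\alpha(w)|$ otherwise. Hence $N(a)\leq C/b$, and Theorem \ref{main} gives the lower bound.

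For the upper bound, take any $\beta$ allowed in the definition of $N(a)$, and put $N=P_{\beta}(a)\sup\delta_{a}/P_{\beta}$. The $\beta_{j}$ are bounded in terms of $q$, so a point $w$ with $|w,a|=\delta(a)/2$ shows that $N\geq L_{a}/C$. Put
$$
\theta=\frac{1}{q\log(e/L_{a})},\qquad\beta'_{j}=(1-\theta)\beta_{j}+\theta\Bigl(1-\frac{\varepsilon}{2q}\Bigr).
$$
Corollary \ref{explicit} applies to $\beta'$, with $\kappa=\theta\varepsilon/2<1/2$. Since $P\geq(L_{a}/2)^{q-1}\delta_{a}$ and $L_{a}^{-\theta}\leq C$,
$$
\frac{P_{\beta'}(a)}{P_{\beta'}}\leq\Bigl(\frac{N}{\delta_{a}}\Bigr)^{1-\theta}P^{-\theta+\kappa/q}\leq CN\delta_{a}^{-1+\kappa/q}.
$$
Where $|a,x|\geq\delta(a)/2$, we have $|a,x|^{-\kappa}\leq C$ and $\rho\leq2\sigma/\delta_{a}$. Elsewhere $\delta_{a}(x)=|a,x|$ and $\rho\leq4\sigma/\delta(a)$. Hence
$$
\int|a,x|^{-\kappa}\delta_{a}^{-1+\kappa/q}\sigma\rho\leq C/\kappa ,
$$
and (\ref{integral}) gives $\Cb(a)\leq CN/\kappa^{2}$, as required.
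\end{proof}

\subsection{Two colliding values}
In this subsection constants depend only on $m$ and $\alpha_{1},\dots,\alpha_{m+2}$, and $o(1)$ refers to $\ell\to\infty$. The sign $\asymp$ means equality up to such constants. Put
$$
y(w)=\log\frac{1}{|w,\alpha_{0}|},\qquad P_{*}(w)=\prod_{j=1}^{m+2}|w,\alpha_{j}| .
$$
Fix $y_{0}$ such that $y(\alpha_{j})\leq y_{0}-1$ for $j\geq2$ and all large $\ell$. We use the standard estimates for the hyperbolic metric in an annulus and near a puncture \cite{BP}. They give
\begin{equation}\label{collar}
\rho\asymp\frac{e^{y}\sigma}{\min\{y,\ell-y\}}\qquad\text{for }y_{0}\leq y\leq\ell-1 .
\end{equation}
They also give $\rho\leq C\sigma/\bigl(\delta(1+(\log(r/\delta))_{+})\bigr)$, with $r=1$ on $\{y\leq y_{0}\}$ and $r=e^{-\ell}$ on $\{y\geq\ell-1\}$. In the range of (\ref{collar}) we have $P_{*}\asymp e^{-y}$.

\begin{proof}[{\it Proof of Theorem \ref{collision}}]
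By Theorem \ref{main}, it suffices to estimate $\sup\sigma/\tau$. By Corollary \ref{explicit}, $\tau>0$.

For the lower bound, rotate the sphere so that $\alpha_{0}=\infty$. The function $h=\log(\tau P_{*}/\sigma)$ satisfies $\Delta h=e^{h}\sigma\rho/P_{*}$ outside $E$. It is bounded above near $\alpha_{1},\dots,\alpha_{m+2}$, so it is subharmonic on $\C$. Let $H(s)$ be its mean over $|w|=e^{s}$, and put $\lambda_{0}=e^{H(y_{0})}$. Then $H'\geq0$. By (\ref{collar}) and Jensen's inequality,
$$
H''(s)\geq\frac{e^{H(s)}}{Cs}\geq\frac{\lambda_{0}}{Cs}\qquad(y_{0}\leq s\leq\ell/2).
$$
Hence $H(\ell/2)\geq\log\lambda_{0}+X/C$, where $X=\lambda_{0}\ell\log\ell$. On the other hand, $\tau\leq\rho$ and (\ref{collar}) give $e^{H(\ell/2)}\leq C/\ell$. So $Xe^{X/C}\leq C\log\ell$, and therefore $X\leq C\log\log\ell$. At some point of the circle $|w|=e^{y_{0}}$ we have $h\leq\log\lambda_{0}$, and there
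$$
\frac{\sigma}{\tau}\geq\frac{1}{C\lambda_{0}}\geq\frac{\ell\log\ell}{C\log\log\ell}.
$$

For the upper bound we construct a subsolution. Consider the measure $\phi=\sigma\rho P_{*}^{-1+1/\ell}$. In the range of (\ref{collar}), its image under $y$ is at most $C\,dy/\min\{y,\ell-y\}$. The estimates near the punctures show that $\{y\leq y_{0}\}$ and $\{y\geq\ell-1\}$ have mass at most $C\log\ell$ for $e^{(y-\ell)_{+}/2}\phi$, because $\int_{0}^{\infty}e^{-s/\ell}(1+s)^{-1}ds\leq C\log\ell$. Hence
\begin{equation}\label{moments}
\int e^{(y-\ell)_{+}/2}\phi\leq C\log\ell,\qquad\int_{y>\ell/\log\ell}(\ell-y)_{+}\,\phi\leq C\ell\log\log\ell .
\end{equation}
Let $W=2$ where $y\leq\ell/\log\ell$, and $W=(\log\ell)^{1/2}e^{(y-\ell)_{+}/2}$ elsewhere. For a constant $\theta\in(0,1)$ to be fixed below, put
$$
\lambda=\theta\,\frac{\log\log\ell}{\ell\log\ell},\qquad2\pi\mu=\lambda W\phi .
$$
Then $\|\mu\|=o(1)$. Take $\beta_{0}=(m+2)/\ell+\|\mu\|$ and $\beta_{j}=1-1/\ell$ for $j\geq1$. The metric (\ref{ansatz}) becomes
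$$
\tau'=\lambda\sigma P_{*}^{-1+1/\ell}e^{v},\qquad v(w)=\frac{m+2}{\ell}\,y(w)+\int\log\frac{|w,x|}{|w,\alpha_{0}|}\,d\mu(x).
$$
It is a subsolution if $e^{v}\leq W$.

By the triangle inequality, the integrand is at most $\log2+(y(w)-y(x))_{+}$. If $y(w)\leq\ell/\log\ell$, the second term vanishes unless $W(x)=2$. So (\ref{moments}) gives $v(w)\leq o(1)+C\lambda\ell=o(1)$. For arbitrary $w$, we use
$$
(y(w)-y(x))_{+}\leq(y(w)-\ell)_{+}+(\ell-y(x))_{+}
$$
and (\ref{moments}) to get
$$
v\leq m+3+o(1)(y-\ell)_{+}+C\theta\log\log\ell .
$$
Fix $\theta$ with $C\theta\leq1/4$. Then $e^{v}\leq W$ everywhere for large $\ell$, and so $\tau\geq\tau'$.

It remains to bound $\tau'$ from below. We have $e^{(y-\ell)_{+}/2}/P_{*}\leq C/\delta$, so $\mu\leq C\sigma^{2}/\delta^{2}$. Splitting the integral at $|w,x|=\delta(w)/2$, we obtain
$$
\int\log|w,x|\,d\mu(x)\geq\|\mu\|\log\delta(w)-C .
$$
Since $\delta(w)/|w,\alpha_{0}|\geq P_{*}(w)$ and $P_{*}\leq1$, it follows that
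$$
\frac{\tau'}{\sigma}\geq\frac{\lambda}{C}\,P_{*}^{-1+1/\ell+\|\mu\|}\geq\frac{\lambda}{C}.
$$
This is the upper bound.
\end{proof}

\subsection{Gauss maps of surfaces in space forms}
The following four classes of surfaces carry a metric of the form $(1+|g|^{2})^{m}|\omega|^{2}$; see \cite[Section 3]{Ka1} for the definitions.
\begin{enumerate}
\item[(a)] Minimal surfaces in $\R^{3}$, with the Gauss map and the induced metric. Here $m=2$.
\item[(b)] Maxfaces in $\R^{3}_{1}$, with the Lorentzian Gauss map and the metric of the null holomorphic lift \cite{UY}. Here $m=2$.
\item[(c)] Improper affine fronts, with the Lagrangian Gauss map and the metric of the special Lagrangian lift \cite{Ma}. Here $m=1$.
\item[(d)] Simply connected flat fronts in hyperbolic $3$-space, with the ratio of the canonical forms and the metric of the holomorphic lift \cite{KUY}. Here $m=1$.
\end{enumerate}

\begin{theorem}
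In each of these classes, the supremum of $|K(p)|^{1/2}d(p)$ over surfaces with admissible $g$ and nonflat points $p$ with $g(p)=a$ equals $\Cb(a)$. In particular,
$$
|K(p)|^{1/2}d(p)\leq8\,\frac{\sigma}{\tau}(g(p))
$$
in the classes {\rm(a)} and {\rm(b)}, and the same holds with $4\sqrt{2}$ in place of $8$ in {\rm(c)} and {\rm(d)}. These bounds are optimal within each class up to an absolute factor, and Theorems {\rm\ref{formula}} and {\rm\ref{collision}} hold for each class.
\end{theorem}

\begin{proof}
The supremum defining $\Cb(a)$ may be taken over disks. On a disk there are no period conditions. So the representation formula of each class turns any pair $(g,\omega)$, with $g$ nonconstant and $(1+|g|^{2})^{m}|\omega|^{2}$ a smooth positive metric, into a surface with these data. The assertions now follow from the results of Section 1.
\end{proof}

\end{document}
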